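# A short proof of the Heckenberger–Vendramin classification in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger and Vendramin classified the pairs of absolutely simple Yetter–Drinfeld modules over non-abelian groups whose Nichols algebra has a finite irreducible root system. Their proof extends over four papers. We prove the whole theorem, over any field, without using a classification result from any of the four. We also correct one dimension in characteristic 3.

## 1. Introduction

### Previous work

The classification is Theorem 2.1 of [HV3]. Its proof has four parts.

- [HV1] reduces the support to five quandles.
- [HS2] treats the quotients of the group $\Gamma_2$.
- [HV2] treats the quotients of $\Gamma_4$ and $T$.
- [HV3] treats the quotients of $\Gamma_3$, in three separate calculations.

I know of no shorter proof. The twisted version in [Li] follows the same scheme and uses the ordinary classification.

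### What is new

The proof below replaces all four parts. It rests on three simplifications.

1. **Supports are found by counting** (§3). We track only the first tensor factor of the coproduct, and use both ends of an adjoint string. No classification of small quandles is needed.
2. **One polynomial identity treats all groups $\Gamma_n$** when neither support is central (§4). One calculation covers the two cases with a central support (§5).
3. **Higher adjoint powers are never expanded.** Their vanishing follows from simple relations. The reflected pairs are identified by duality and by comparing ribbon twists (§6).

We quote only the general theory of Weyl groupoids and the dimensions of a few small Nichols algebras. These inputs are stated in §2, and the original proof uses them too.

### The theorem

Let $\mathbb K$ be a field and $G$ a non-abelian group. Write $g\triangleright x=gxg^{-1}$ and $(k)_t=1+t+\dots+t^{k-1}$.

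A *pair* $(V,W)$ consists of two finite-dimensional absolutely simple Yetter–Drinfeld modules over $G$ such that $c_{W,V}c_{V,W}\neq\mathrm{id}$ and the conjugacy classes $X=\operatorname{supp}V$ and $Y=\operatorname{supp}W$ generate $G$. If $U$ is absolutely simple, each $g\in\operatorname{supp}U$ acts on $U_g$ by the same scalar $\theta(U)$. Put
$$p=\theta(V),\qquad q=\theta(W).$$
Two kinds of support will occur.

**Type $D_n$ ($n\ge2$).** The class $X=\{h,h'\}$ consists of two commuting elements, interchanged by every element of $Y$. The element $\epsilon=hh'^{-1}$ has order $n$, and $Y=\langle\epsilon\rangle g$. Equivalently, $X=h^G$, $Y=g^G$, the element $\epsilon$ has order $n$, and $G=\langle g,h\rangle$ satisfies the relations of $\Gamma_n$:
$$hg=\epsilon gh,\qquad g\epsilon=\epsilon^{-1}g,\qquad h\epsilon=\epsilon h,\qquad\epsilon^n=1.$$

The elements $g^2$ and $hh'$ are central. The subgroup $\langle\epsilon,h,g^2\rangle$ is abelian of index two, so non-central elements have abelian centralizers. Hence $V_h$ and $W_g$ are given by characters $\rho$ and $\sigma$. Put
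$$\eta=\rho(\epsilon),\qquad \delta=\rho(\epsilon^{-1}g^2)\,\sigma(\epsilon^{-1}h^2).$$

**Type $Z_r$ ($r=3,4$).** The class $X=\{z\}$ is central, $|Y|=r$, and each $y\in Y$ permutes the other $r-1$ elements of $Y$ cyclically. The action on $Y$ identifies $G/Z(G)$ with $\mathbb S_3$ or $\mathbb A_4$.

Let $\sigma$ be the character of $Z(G)$ on $W$, and put $A_y=\sigma(z)\,y|_V$. If $1-A_y$ has rank one, let $\lambda$ be the eigenvalue of $A_y$ on its image. For $r=4$, let $\zeta=(y_0y_1^{-1})^2$, where $y_0\ne y_1$ lie in $Y$. This element is central and independent of the choice.

In Table 1, **all rows of type $D_n$ require $\delta=1$**, and **the last four rows require $\dim V=1$ and $\lambda^2-\lambda+1=0$**. The rank is $\dim(V\oplus W)$.

**Table 1.**

| Family | Type | Further conditions | Rank | $\dim\mathfrak B(V\oplus W)$ |
|---|---|---|---|---|
| $\mathsf A$ | $D_2$ | $p=q=-1$ | 4 | 64 |
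| $\mathsf B$ | $D_2$ | char 3, $p=-1$, $q=1$ | 4 | 1296 |
| $\mathsf C$ | $D_4$ | $p=q=\eta^2=-1$ | 6 | 262144; 65536 in char 2 |
| $\mathsf P_1$ | $D_3$ | $p=q=-1$, $(3)_\eta=0$ | 5 | 10368; 5184 in char 2; 1152 in char 3 |
| $\mathsf P_2$ | $D_3$ | char $\ne3$, $p=q=-1$, $\eta=1$ | 5 | 2304 |
| $\mathsf P_5'$ | $D_3$ | char 2, $q=1$, $p=\eta$, $(3)_\eta=0$ | 5 | 2239488 |
| $\mathsf P_3$ | $Z_3$ | char $\neq3$, $\dim V=2$, $A_y^2=1$, $p=q=-1$ | 5 | 2304 |
| $\mathsf P_4$ | $Z_3$ | $q=-1$, $p\lambda=1$ | 4 | as for $\mathsf P_1$ |
| $\mathsf P_5$ | $Z_3$ | char 2, $p=q=1$ | 4 | 2239488 |
| $\mathsf P_5''$ | $Z_3$ | char 2, $p=q\lambda=1$ | 4 | 2239488 |
| $\mathsf T$ | $Z_4$ | $q=-1$, $p\lambda=\sigma(\zeta)=1$ | 5 | 80621568; 1259712 in char 2; 2985984 in char 3 |

**Theorem** (Heckenberger–Vendramin). *For a pair $(V,W)$ the following are equivalent.*

1. *$\mathfrak B(V\oplus W)$ is finite-dimensional.*
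2. *$(V,W)$ admits all reflections and its Weyl groupoid is finite.*
3. *Up to interchanging $V$ and $W$, the pair belongs to a family in Table 1.*

*In this case the rank and the dimension are as in Table 1.*

**Comparison with [HV3].** The families $\mathsf A,\mathsf B,\mathsf C,\mathsf T$ are its Examples 1.2, 1.3, 1.5 and 1.7. The families $\mathsf P$ are its classes $\wp$ with the same labels, which make up Examples 1.9–1.11. The notation translates as follows.

- Except in Examples 1.5 and 1.7, the names $(V,\rho)$ and $(W,\sigma)$ are interchanged.
- The elements $\epsilon,z$ of Example 1.9 are our $\epsilon^{-1},\epsilon h$.
- The element $x_2x_3$ of Example 1.7 equals $x_1^2\zeta$.

For $\mathsf T$, the arXiv versions of [HV2, HV3] give the dimension $6^3\,72^3$ whenever the characteristic is not 2. In characteristic 3, however, the conditions force $p=\lambda=-1$. Then $\dim\mathfrak B(V)=2$ rather than 6, and the correct total is $2^3\,72^3=2985984$. The list of pairs is unaffected.

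## 2. Tools

Nichols algebras and reflections commute with field extensions, and the conditions in Table 1 are unaffected by them. So **we assume that $\mathbb K$ is algebraically closed**.

Let $\operatorname{ht}(t)$ be the least $k\geq2$ with $(k)_t=0$, or $\infty$ if there is none. A homogeneous $w\in W$ satisfies $w^{\operatorname{ht}(q)}=0$ in $\mathfrak B(W)$ when $\operatorname{ht}(q)<\infty$.

A dot denotes the braided adjoint action in $\mathfrak B(V\oplus W)$. Thus $w\cdot u=wu-(yu)w$ for $w\in W_y$. Put
$$L_m=W^m\cdot V,\qquad \ell(W,V)=\sup\{m:L_m\ne0\}.$$
If $b=\ell(W,V)$ is finite, the *reflection at $W$* is $(L_b,W^*)$. Likewise, the reflection at $V$ is $(V^*,V^{\ell(V,W)}\cdot W)$. Everything in this section also holds with $V$ and $W$ interchanged.

### Quoted results

**(F1) Reflections** ([AHS, §3, especially Theorem 3.12]; see also [HS4, §8]). If $b=\ell(W,V)<\infty$, then $L_b$ is simple, $\ell(W^*,L_b)=b$, and
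$$(W^*)^m\cdot L_b\simeq L_{b-m}\qquad(0\le m\le b).$$
In particular, the reflection is again a pair, and reflections are involutive.

The displayed duality follows from the usual form of the reflection theorem. That form is a graded isomorphism $\mathfrak B(L_b\oplus W^*)\simeq K\otimes\mathfrak B(W^*)$, where $K$ is the algebra generated by the $L_m$. Take the part of degree one in $V$ and cancel $\mathfrak B(W^*)$ degree by degree, using Krull–Schmidt.

**(F2) Finiteness and simplicity.** Condition (1) implies (2) [AHS, Corollary 3.18, Proposition 3.23]. Condition (2) is invariant under reflections, and it implies that every $L_m$ is simple or zero [HS1, Theorem 7.2(3)].

**(F3) Rank two root systems.** Suppose all reflections exist. Define $M_k$ and $a_k$, for $k\in\mathbb Z$, by reflecting alternately:
$$M_0=W^*,\quad M_1=V,\quad a_k=\ell(M_k,M_{k-1}^*),\quad M_{k+1}=M_k^{a_k}\cdot M_{k-1}^*.$$
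The Weyl groupoid is finite if and only if there is a triangulated $N$-gon in which exactly $a_k$ triangles meet at the vertex $k\bmod N$ [CH1, CH2]. In that case, by [HS3, Corollary 6.16],
$$\mathfrak B(V\oplus W)\simeq\mathfrak B(M_N)\otimes\dots\otimes\mathfrak B(M_1).$$

**(F4) Small Nichols algebras** ([Gr], [MS], [HLV, Proposition 32 and Appendix A]).

- A line with braiding $t$ gives dimension $\operatorname{ht}(t)$.
- Consider a plane of diagonal type with $q_{11}=q_{22}=t$ and $q_{12}q_{21}=\xi$. It gives dimension $\operatorname{ht}(t)^2$ if $\xi=1$, and $4\operatorname{ht}(\xi)$ if $t=-1$ and $\xi\ne1$.
- The transpositions of $\mathbb S_3$ with constant cocycle $t$ give dimension 12 if $t=-1$. They give 432 if $(3)_t=0$ in characteristic 2.
- A class of 3-cycles of $\mathbb A_4$ with constant cocycle $-1$ gives dimension 72, or 36 in characteristic 2.

### Elementary lemmas

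Call a pair *reduced* if $\ell(V,W)=1$, if $b=\ell(W,V)\le3$, and if $\ell(L_3,W^*)=1$ in case $b=3$.

**Lemma 1.** *A pair satisfying (2) becomes reduced after reflections and, possibly, an interchange of its entries.*

This is a known property of triangulations; compare [HV1, §3] and [Cu].

*Proof.* We need consecutive values $(1,1)$, $(1,2)$, $(2,1)$ or $(1,3,1)$ in $(a_k)$. This is clear for $N=3$. Otherwise, let $\Delta$ be an end of a longest path in the dual tree of the triangulation, and let $\Delta'$ be its neighbour. At most one neighbour of $\Delta'$ is not a leaf. So $\Delta'$ has a second side that either lies on the boundary or borders another leaf. The vertex shared by that side and $\Delta$ gives the required 2 or 3. ∎

Let $\partial:\mathfrak B(V\oplus W)\to W\otimes\mathfrak B(V\oplus W)$ be the component of the coproduct with first factor in $W$. Write $\partial u=\sum u'\otimes u''$. For $w\in W_y$ and $u$ of degree $d\in G$, the Leibniz rule gives the recursion of [HS2, Theorem 1.1]:
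$$\partial(w\cdot u)=w\otimes u-(y\triangleright d)w\otimes yu+\sum yu'\otimes w\cdot u''.\tag{2.1}$$
The subtracted term is $c^2(w\otimes u)$.

For the component with first factor in $V$, the same calculation leaves only the last sum. Since $w\cdot1=0$, that component vanishes on $L_m$ for $m\ge1$. In a Nichols algebra the two components are jointly injective in positive degrees. Therefore
$$\partial:L_m\hookrightarrow W\otimes L_{m-1}\qquad(m\ge1).$$
In particular, $L_1\simeq\operatorname{im}(1-c^2)\simeq V\cdot W$.

Let $\partial_yu$ be the part of $\partial u$ with first factor in $W_y$. Put
$$S(u)=\{y\in Y:\partial_yu\ne0\},\qquad Y(d)=\{y\in Y:d\triangleright y\ne y\}.$$
Part (b) of the next lemma is a one-factor variant of [HV1, Proposition 5.5] and [HV2, Proposition 1.1].

**Lemma 2.** *Let $0\ne u\in(L_m)_d$ and $0\ne w\in W_y$.*

**(a)** *$S(w\cdot u)\subseteq\{y,\,yd\triangleright y\}\cup y\triangleright S(u)$. Hence $|S(w_m\cdots w_1\cdot v)|\le2m$ for homogeneous $w_i\in W$ and $v\in V$.*

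**(b)** *If $y\in Y(d)\setminus S(u)$, then $\partial_y(w^k\cdot u)=(k)_q\,w\otimes w^{k-1}\cdot u$. Thus $w^k\cdot u\ne0$ exactly when $k<\operatorname{ht}(q)$. In particular, $L_{m+1}=0$ implies $Y(d)\subseteq S(u)$.*

**(c)** *If $y\notin Y(d)$ and $y'\ne y$, then $\partial_{y\triangleright y'}(w\cdot u)=(y\otimes\operatorname{ad}w)\,\partial_{y'}u$.*

*Proof.* Read off the first tensor factors in (2.1). For (b), use induction on $k$ and $y^kd\triangleright y\neq y$. ∎

**Lemma 3.** *Suppose that any distinct $y_0,y_1\in Y$ fail to commute, and that $c^3=-1$ on $W_{y_1}\otimes W_{y_0}$. With $y_2=y_1\triangleright y_0$, we have*
$$W_{y_1}W_{y_0}\subseteq W_{y_2}W_{y_1}+W_{y_0}W_{y_2}\quad\text{in }\mathfrak B(W).\tag{2.2}$$
*Consequently, if $u$ is killed by all $W_y$ with $y\ne y_0$, then so is $W_{y_0}\cdot u$.*

*Proof.* The image of $W_{y_1}\otimes W_{y_0}$ under $1-c+c^2$ lies in $\ker(1+c)$, the space of quadratic relations. ∎

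Finally, let $U,U'$ be simple. Then $d$ acts on $(U\otimes U')_d$ as $\theta(U)\theta(U')c^2$; this is the usual ribbon identity. So if $c^2$ acts by $\xi$ on a simple submodule $U''\subseteq U\otimes U'$, then
$$\theta(U'')=\xi\,\theta(U)\theta(U').\tag{2.3}$$
Also $\theta(U^*)=\theta(U)$.

## 3. The supports

**Lemma 4.** *If $\ell(V,W)=1$, then the elements of $X$ commute with each other. Moreover, either $X$ is a single central element, or every $y\in Y$ acts on $X$ as a transposition.*

*Proof.* We use Lemma 2 with $V$ acting on $W$.

Suppose first that $X$ commutes with $Y$. Choose $v\cdot w\ne0$ with $v\in V_x$ and $w\in W_y$. Then $X(xy)\subseteq S(v\cdot w)\subseteq\{x\}$. Hence $x$ commutes with $X$, and so it is central.

Otherwise, choose non-commuting $x\in X$ and $y\in Y$, and non-zero $v\in V_x$, $w\in W_y$. Then $v\cdot w\ne0$, and $x\in X(xy)\subseteq S(v\cdot w)$. The last set has at most two elements. So $xy$ acts on $X$ as a transposition moving $x$.

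Apply this to the reflected pair $(V^*,V\cdot W)$ and the degrees $x^{-1}$ and $xy$. It shows that $y$ also acts on $X$ as a transposition moving $x$. The two transpositions coincide, since $(xy)^{-1}\triangleright x=y^{-1}\triangleright x$. Thus $x$ acts trivially on $X$. Conjugation gives the claims for all $x$ and $y$. ∎

**Proposition 5.** *A reduced pair has type $D_n$ for some $n$, type $Z_3$ with $b=2$, or type $Z_4$.*

*Proof.* We begin with a remark on the case $b=3$. Put $F=\operatorname{supp}L_3$. Lemma 4 applies to both $(V,W)$ and $(L_3,W^*)$. Each $f\in F$ is a product of three elements of $Y$ and one of $X$. Therefore:

> $(*)$ If $X$ is not central, the elements of $F$ act on $X$ as odd permutations. If $F$ is not central, the elements of $X$ act on $F$ as odd permutations.

In particular, $X$ is central if and only if $F$ is.

**Case 1: $X$ is not central.** Let $H$ be the normal subgroup generated by all $x'x^{-1}$ with $x,x'\in X$. Use bars for images in $G/H$. Then $\bar X$ is a single central element. Each fibre of $Y\to\bar Y$ has at least two elements, because each $y$ is moved by some $x$.

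We claim that $|\bar Y|=1$. If not, there are $y,y'\in Y$ whose images do not commute. Choose $x\in X$ not commuting with $y$, and non-zero $v,w,w'$ of degrees $x,y,y'$. By Lemma 2, $w\cdot v\ne0$, and $S(w\cdot v)$ lies in the fibre of $y$. So $u=w'w\cdot v\ne0$.

The image of its degree $e=y'yx$ moves the three distinct elements $\bar y$, $\bar y'$ and $\bar y'\triangleright\bar y$. Hence
$$|Y(e)|\ge6>4\geq|S(u)|.$$
Thus $L_3\ne0$, and $b=3$.

By $(*)$, $F$ is not central. The image of $G$ in $\operatorname{Sym}(F)$ is transitive and generated by transpositions, so it is all of $\operatorname{Sym}(F)$. The image of $X$ generates an abelian normal subgroup containing an odd permutation. This forces $|F|=2$. So $F=\{f,x\triangleright f\}$, and $\bar f$ is central.

Moreover, $f$ commutes with no element of $Y$. Since $L_4=0$, Lemma 2 gives $|Y|\le6$, and therefore $|\bar Y|=3$. Each element of $\bar Y$ now acts on $\bar Y$ as a transposition. So $\bar f$ acts as an odd permutation, although it is central. This proves the claim.

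Since $H$ acts trivially on $X$, all elements of $Y$ induce the same transposition of $X$. By transitivity, $X=\{h,h'\}$. Then $H=\langle\epsilon\rangle$ with $\epsilon=hh'^{-1}$, and $h\triangleright g=\epsilon g$ for all $g\in Y$. Hence $Y=\langle\epsilon\rangle g$, which is type $D_n$.

**Case 2: $X=\{z\}$ is central.** Join two elements of $Y$ if they do not commute. Conjugation by an element of $Y$ preserves each connected component of this graph. Since $G=\langle Y,z\rangle$ is transitive on $Y$, the graph is connected.

Choose adjacent $y_0,y_1$, and put $y_2=y_1\triangleright y_0$ and $e=y_1y_0z$. Choose $w_0\in W_{y_0}$ and $v\in V$ with $w_0\cdot v\ne0$, and let $0\ne w_1\in W_{y_1}$. By Lemma 2,
$$S(w_0\cdot v)=\{y_0\},\qquad u=w_1w_0\cdot v\ne0,\qquad |S(u)|\le3.$$
In particular, $b\geq2$.

We have $Y(e)\subseteq S(u)$. Indeed, an element $y\in Y(e)\setminus S(u)$ would give $b=3$ and $ye\in F$. Then $ye$ would be central by $(*)$, so $y$ would commute with $e$.

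Since $e$ moves $y_0,y_1,y_2$, it follows that $Y(e)=\{y_0,y_1,y_2\}$ and that $e$ permutes these three elements cyclically. If $Y=Y(e)$, the type is $Z_3$. In that case $b=2$, since a product of three transpositions is not trivial.

Otherwise, by connectedness, some $y_*\in Y\setminus Y(e)$ moves an element of $Y(e)$. As $y_*$ commutes with $e$, it permutes $Y(e)$ cyclically. For $0\ne w_*\in W_{y_*}$, Lemma 2(b,c) gives
$$\partial_{y_*\triangleright y_1}(w_*\cdot u)=y_*w_1\otimes w_*w_0\cdot v\ne0.\tag{3.1}$$
So $b=3$ and $y_*e$ is central. Thus $Y(y_*)=Y(e)$, and every vertex of the graph has degree three. The graph is connected and contains the complete graph on $y_0,y_1,y_2,y_*$. These are therefore all its vertices, and the type is $Z_4$. ∎

## 4. Type $D_n$

**Proposition 6.** *Let $(V,W)$ have type $D_n$. Then $L_1$ is simple if and only if $\delta=1$. Suppose that $\delta=1$.*

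**(a)** *$\theta(L_1)=-pq$.*

**(b)** *$\ell(V,W)\ge\operatorname{ht}(p)-1$. Suppose that $p=-1$, or that $p^2=\eta^2$ and $\operatorname{ht}(p)=3$. Then equality holds, and the reflection at $V$ has type $D_n$ with the same $p,q,\eta,\delta$.*

**(c)** *If $L_2$ is simple or zero, then $n=2$ and $q=\pm1$, or $n=3$ and $q=-1$, or $n=4$ and $q=\eta^2=-1$.*

**(d)** *Let $q=-1$.*

- *If $n=2$, then $\ell(W,V)=1$.*
- *If $n=4$ and $\eta^2=-1$, then $\ell(W,V)=2$ and the reflection at $W$ has type $D_4$.*
- *If $n=3$, then $\ell(W,V)=2$, the reflection at $W$ has type $Z_3$, and $\theta(L_2)=\eta^2p$. The dimension of $L_2$ is $1$ if $(3)_\eta=0$, and $2$ otherwise.*

*Proof.* Choose $\kappa$ with $\kappa^2=\sigma(hh')$, and non-zero $v\in V_h$, $w_0\in W_g$. For $i\in\mathbb Z$, put
$$g_i=\epsilon^ig,\qquad w_i=\kappa^{-i}h^iw_0\in W_{g_i},\qquad v'=\kappa gv\in V_{h'}.$$
The group relations give
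$$hw_i=\kappa w_{i+1},\qquad h'w_i=\kappa w_{i-1},\qquad g_jw_i=qw_{2j-i},$$
$$g_iv=\kappa^{-1}\eta^{-i}v',\qquad g_iv'=\kappa^{-1}\delta\eta^{i+1}v.$$
Since $\epsilon w_i=w_{i+2}$, we have $w_{i+n}=\pm w_i$, with a sign independent of $i$.

The component $(L_1)_{g_ih}$ is spanned by $u_i=w_i\cdot v$ and $w_{i-1}\cdot v'$. By (2.1),
$$\partial u_i=w_i\otimes v-\eta^{-i}w_{i-1}\otimes v',\qquad
\partial(w_{i-1}\cdot v')=w_{i-1}\otimes v'-\delta\eta^iw_i\otimes v.$$
Thus $c^4=\delta$ on $W\otimes V$, and $L_1$ is simple exactly when $\delta=1$. In that case $w_{i-1}\cdot v'=-\eta^iu_i$.

**(a)** Since $c^4=1$, we have $c^2=-1$ on $\operatorname{im}(1-c^2)$. Apply (2.3).

**(b)** The inequality is Lemma 2(b). That lemma and $\dim L_1=n$ also give $V\cdot W=v\cdot W=v'\cdot W$.

If $p=-1$, then $v^2=v'^2=0$, so $V^2\cdot W=0$. If $p^2=\eta^2$, then $c^2$ fixes $v\otimes v'$, so $vv'$ and $v'v$ are proportional. Hence $V^3\cdot W=v^3\cdot W$, which vanishes when $\operatorname{ht}(p)=3$.

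The reflected supports are $X^{-1}$ and $h^{\ell(V,W)}Y$. So the type and the parameters $p,\eta$ are unchanged. By (F1), the new $L_1$ is isomorphic to $W$ in the first case and to $L_1$ in the second. It is simple, so again $\delta=1$. In both cases (a) shows that $q$ is unchanged.

**The key identity.** Put $d_k=\epsilon^kg^2h$. The space $(W\otimes L_1)_{d_k}$ has the basis $e_i=w_{i+k}\otimes u_i$, for $i\in\mathbb Z/n$. Let $\tau e_i=e_{i+1}$. The formulas above give
$$g_ju_i=-q\kappa^{-1}\eta^{j-i+1}u_{2j-i+1},\qquad c^2e_i=-q^2\eta^{k+1}e_{i+2k+1}.$$
The last sum in (2.1) equals $qe_{i+k}+q\eta^{k+1}e_{i+k+1}$. Therefore
$$\boxed{\ \partial(w_{i+k}\cdot u_i)=\Phi_k\,e_i,\qquad \Phi_k=(1+q\tau^k)\bigl(1+q(\eta\tau)^{k+1}\bigr).\ }$$
It follows that
$$\dim(L_2)_{d_k}=n-\deg\gcd(\Phi_k,\tau^n-1).\tag{4.1}$$
The conjugacy class of $d_k$ is $\{d_k,d_{-k-1}\}$. If $n\nmid2k+1$, the centralizer of $d_k$ is abelian. For such $k$, the dimension (4.1) is at most one whenever $L_2$ is simple or zero.

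**(c)** If $q\ne-1$, then $\Phi_0=(1+q)(1+q\eta\tau)$ has degree one. So $n=2$ and $1+q\eta\tau$ divides $\tau^2-1$. This gives $q^2=1$.

If $q=-1$ and $n\ge4$, use the cubic $\Phi_1=(1-\tau)(1-\eta^2\tau^2)$. It forces $n=4$ and $\Phi_1\mid\tau^4-1$. The latter condition is equivalent to $\eta^2=-1$.

**(d)** Here $\Phi_0$ and $\Phi_{n-1}$ act as zero. This settles $n=2$.

Let $n=4$ and $\eta^2=-1$. Then $L_2$ consists of two lines, of degrees $d_1$ and $d_2$. Each line is spanned by $w_j\cdot u_{j-k}$, with $k=1$ or $2$, for *every* $j$. Since $w_j^2=0$, we get $L_3=0$. The supports $\{d_1,d_2\}$ and $Y^{-1}$ have type $D_4$.

Let $n=3$. Then $L_2$ has the central support $\{d_1\}$. Since $(\eta\tau)^3=1$, the operator $\Phi_1$ has the same image as $(1-\tau)(1-\eta\tau)$. This gives the stated dimension. On this component $c^2=-\eta^2$, so $\theta(L_2)=\eta^2p$ by (2.3).

Finally, $u_i$ is killed by all $w_j$ with $j\not\equiv i+1\pmod 3$. Lemma 3 applies, because $c^3=q^3=-1$. Together with $w_{i+1}^2=0$, it shows that all of $W$ kills $w_{i+1}\cdot u_i$. So $L_3=0$. ∎

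## 5. Type $Z_r$

Fix distinct $y_0,y_1\in Y$. Put $y_2=y_1\triangleright y_0$ and $e=y_1y_0z$, and read indices modulo 3. The action of $\mathbb S_3$ or $\mathbb A_4$ on $Y$ shows the following.

- $G$ is 2-transitive on $Y$, and $y_1y_0=y_2y_1=y_0y_2$.
- $Y(e)=\{y_0,y_1,y_2\}$. If $r=4$ and $y_*$ is the fourth element of $Y$, then $y_*e$ is central.
- The element $y^{r-1}$ is central, and hence independent of $y\in Y$.
- The centralizers of $y$ and $e$ are cyclic modulo $Z(G)$, hence abelian. In particular, $\dim W_y=1$.

For $r=3$, put $g=y_0$ and $\epsilon=y_1y_0^{-1}$. Then $y_i=\epsilon^ig$, $g\epsilon=\epsilon^{-1}g$ and $\epsilon^3=1$. For $r=4$, we have $y_0y_1y_0=y_1y_0y_1$ and $y_0^3=y_1^3$. Thus $G=\langle z,y_0,y_1\rangle$ is a quotient of $\Gamma_3$ or $T$, presented as in [HV3].

On $W_{y_1}\otimes W_{y_0}$, the operator $c^3$ is the scalar $\mu$ by which $y_2y_0y_1$ acts on $W_{y_0}$. This group element is $y_0^3$ for $r=3$, and $\zeta y_0^3$ for $r=4$. Hence
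$$\mu=q^3\quad(r=3),\qquad \mu=q^3\sigma(\zeta)\quad(r=4).$$

**Proposition 7.** *Let $(V,W)$ have type $Z_r$. Then $L_1$ is simple if and only if $1-A_y$ has rank one. Suppose that this holds.*

**(a)** *$\theta(L_1)=pq\lambda$. Either $\dim V=1$, or $\dim V=2$, $A_y^{r-1}=1$ and $(r-1)_\lambda=0$.*

**(b)** *$\ell(V,W)=1$ if and only if either $p=-1$, or $\dim V=1$ and $p\lambda=1$. The reflection at $V$ then has type $Z_r$, and it replaces $(p,q,\lambda)$ by $(p,\,pq\lambda,\,p^{-2}\lambda^{-1})$.*

**(c)** *$L_2\neq0$, and its simplicity requires $(1+q)(1-q\lambda)=0$. Assume this equation.*

- *If $\dim V=1$, then $L_2$ is simple if and only if $\mu=-1$ and $\lambda^2-\lambda+1=0$. In that case $\theta(L_2)=-pq^2\lambda$.*
- *If $\dim V=2$ and $r=3$, then $q=\lambda=-1$, the characteristic is not $3$, and $L_2$ is simple.*

*Proof.* Let $0\ne w\in W_y$ and $A=A_y$. Then $\partial(w\cdot v)=w\otimes(1-A)v$. This proves the first assertion.

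**(a)** The twist is given by (2.3). The images of $1-A_{y_0}$ and $1-A_{y_1}$ span a $G$-stable subspace, so $\dim V\le2$. If $\dim V=2$, then $A$ has the eigenvalue 1. The scalar $A^{r-1}$ therefore equals 1. Hence $(r-1)_A(1-A)=0$, which gives $(r-1)_\lambda=0$.

**(b)** Formula (2.1), with $V$ acting, gives
$$\partial(v'v\cdot w)=(1-p^2A)v'\otimes v\cdot w+p(1-A)v\otimes v'\cdot w.$$
For $p=-1$ this vanishes, because $1-A$ has rank one and $v\cdot w$ depends only on $(1-A)v$.

For $v'=v$ it equals $(1+p)(1-pA)v\otimes v\cdot w$. If $p\ne-1$, its vanishing forces $pAv=v$ for all $v\notin\ker(1-A)$. Then $pA=1$, so $\dim V=1$ and $p\lambda=1$. These conditions are also sufficient.

The reflected supports are $\{z^{-1}\}$ and $zY$. The new $L_1$ is isomorphic to $W$ by (F1). Now (a), applied to both pairs, gives the new parameters.

**(c)** Put $\varphi(w\otimes u)=\partial(w\cdot u)$, so that $L_2\simeq\varphi(W\otimes L_1)$. Split
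$$W\otimes L_1=\bigoplus_{y',y}W_{y'}\otimes(L_1)_{yz}$$
into its parts with $y'=y$ and with $y'\ne y$. By (2.1), $\varphi$ preserves both submodules. On the first it is the scalar
$$1-q^2\lambda+q(1-\lambda)=(1+q)(1-q\lambda).$$
On the second it is non-zero, by Lemma 2(b). Thus $L_2$ is simple exactly when the scalar vanishes and $\varphi$ has rank one on the three-dimensional space
$$E=\bigoplus_{i\in\mathbb Z/3}W_{y_{i+1}}\otimes(L_1)_{y_iz},$$
which is the degree $e$ component of the second submodule.

Suppose $\dim V=1$. Identify $L_1$ with $W$ as a vector space, through $w\mapsto w\cdot v$. With $c=c_{W,W}$, formula (2.1) becomes
$$\varphi=1-\lambda c^2+(1-\lambda)c=(1+c)(1-\lambda c).$$
As $E\simeq\mathbb K[c]/(c^3-\mu)$, the rank is one exactly when this quadratic divides $c^3-\mu$. This means $\mu=-1$ and $\lambda^2-\lambda+1=0$. On the image we then have $c=\lambda$. So the double braiding of $W$ and $L_1$ acts there as $\lambda c^2=\lambda^3=-1$, and (2.3) gives $\theta(L_2)$.

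Suppose $\dim V=2$ and $r=3$. Then $\lambda=-1$ by (a), and hence $q=-1$. In characteristic 3 the normal subgroup $\langle\epsilon\rangle$ would act trivially on $V$, forcing $\dim V=1$. So the characteristic is not 3.

Let $v_0$ span $(1-A_{y_0})V$ and let $w_0$ span $W_{y_0}$. Put $v_i=\epsilon^{-i}v_0$ and $w_i=\epsilon^{-i}w_0$. Then
$$y_jw_i=-w_{-i-j},\qquad A_{y_j}v_i=-v_{-i-j}.$$
The span of $v_0+v_1+v_2$ is $G$-stable, so this sum is zero. Define $u_i\in L_1$ by $\partial u_i=w_i\otimes v_i$. Then $w_j\cdot v_i=-u_j$ for $j\ne i$, and (2.1) gives
$$\varphi(w_{i+1}\otimes u_i)=w_1\otimes u_0+w_2\otimes u_1+w_0\otimes u_2$$
for every $i$. So the rank is one. ∎

If $L_1$ and $L_2$ are simple, this proof and Lemma 2(b) show that
$$W_y\cdot(L_1)_{yz}=0,\qquad (L_2)_e=W_{y_{i+1}}\cdot(L_1)_{y_iz}\quad\text{for each }i.\tag{5.1}$$

**Proposition 8.** *Let $(V,W)$ have type $Z_r$, with $L_1$ and $L_2$ simple.*

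**(a)** *If $r=3$ and $q=-1$, then $\ell(W,V)=2$ and the reflection at $W$ has type $D_3$.*

**(b)** *Let $r=4$. Then $L_3\neq0$. If $q\ne-1$, it is not simple. If $q=\mu=-1$, then $\ell(W,V)=3$ and the reflection at $W$ has type $Z_4$.*

**(c)** *Let $r=3$ and $q\ne-1$. Then $L_3$ is simple and $L_4\ne0$. Outside characteristic $2$, the module $L_4$ is not simple. In characteristic $2$, we have $\ell(W,V)=4$ and the reflection at $W$ has type $Z_3$.*

*Proof.* If $q=-1$, homogeneous elements of $W$ have square zero. By (5.1), each $W_{y_i}$ then kills $(L_2)_e$.

**(a)** This remark gives $L_3=0$. The reflected supports are $\{\epsilon^{\pm1}g^2z\}$ and $Y^{-1}$, which have type $D_3$.

**(b)** The calculation (3.1) shows that $W_{y_*}\cdot(L_2)_e\ne0$. Its degree $y_*e$ is central. If $q\ne-1$, Lemma 2(b) also gives $W_{y_1}^2\cdot(L_1)_{y_0z}\ne0$, of non-central degree $y_1e$. So $L_3$ is not simple.

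If $q=\mu=-1$, then $L_3$ is spanned by the $G$-translates of $W_{y_*}\cdot(L_2)_e$. This space is killed by $W_{y_*}$, and by the other $W_y$ because of Lemma 3. Hence $L_4=0$, and $L_3$ has central support.

**(c)** By Proposition 7(c), $\dim V=1$, $q\lambda=1$, $q^2-q+1=0$ and $\mu=-1$. Choose non-zero $v\in V$ and $w_i\in W_{y_i}$, and put $u_i=w_i\cdot v$. Write $\sim$ for equality up to a non-zero scalar, and let $\{i,j,k\}=\mathbb Z/3$. Then (5.1) reads
$$w_i\cdot u_i=0,\qquad w_i\cdot u_j\sim w_j\cdot u_k\sim w_k\cdot u_i.$$
So $L_3$ is spanned by the vectors $w_i^2\cdot u_j$, which are non-zero by Lemma 2(b). Applying (2.2) to $u_k$ gives
$$w_i^2\cdot u_j\sim w_iw_j\cdot u_k\sim w_kw_i\cdot u_k\sim w_k^2\cdot u_j.$$
Thus $L_3$ has a basis $s_0,s_1,s_2$, where $s_j\sim w_i^2\cdot u_j$ has degree $g^2y_jz$. In particular, $L_3$ is simple.

The vector $w_j\cdot s_j$ has central degree. It is non-zero, since Lemma 2(b,c) gives
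$$\partial_{y_k}(w_j\cdot s_j)\sim w_k\otimes w_jw_i\cdot u_j\sim w_k\otimes s_k.$$
The vector $w_i\cdot s_j\sim w_i^3\cdot u_j$ has non-central degree. By Lemma 2(b), it vanishes exactly when $(3)_q=2q$ is zero. So $L_4$ is not simple outside characteristic 2.

In characteristic 2, $L_4$ is spanned by the $w_j\cdot s_j$. By Lemma 3, both $w_i$ and $w_k$ kill $w_j\cdot s_j$. Moreover, (2.2) gives
$$w_j\cdot s_j\in w_jw_i\cdot L_2\subseteq w_k\cdot L_3+w_i\cdot L_3=\mathbb K\,w_k\cdot s_k+\mathbb K\,w_i\cdot s_i.$$
So $w_j$ kills it too. Hence $L_5=0$, and $L_4$ has central support. ∎

## 6. Proof of the theorem

**Proposition 9.** *The pairs in Table 1 have the data in Table 2. In particular, Table 1 is closed under reflections.*

**Table 2.**

| Family | $\ell(V,W),\ \ell(W,V)$ | Reflection at $V$ | Reflection at $W$ | $\dim\mathfrak B(V)$ | $\dim\mathfrak B(W)$ |
|---|---|---|---|---|---|
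| $\mathsf A$ | 1, 1 | $\mathsf A$ | $\mathsf A$ | 4 | 4 |
| $\mathsf B$ | 1, 2 | $\mathsf B$ | $\mathsf B$ | 4 | 9 |
| $\mathsf C$ | 1, 2 | $\mathsf C$ | $\mathsf C$ | 8; 4 in char 2 | 64 |
| $\mathsf P_1$ | 1, 2 | $\mathsf P_1$ | $\mathsf P_4$ | 12; 4 in char 3 | 12 |
| $\mathsf P_2$ | 1, 2 | $\mathsf P_2$ | $\mathsf P_3$ | 4 | 12 |
| $\mathsf P_5'$ | 2, 2 | $\mathsf P_5'$ | $\mathsf P_5$ | 9 | 12 |
| $\mathsf P_3$ | 1, 2 | $\mathsf P_3$ | $\mathsf P_2$ | 4 | 12 |
| $\mathsf P_4$ | 1, 2 | $\mathsf P_4$ | $\mathsf P_1$ | $\nu$ | 12 |
| $\mathsf P_5$ | 1, 2 | $\mathsf P_5''$ | $\mathsf P_5'$ | 2 | 12 |
| $\mathsf P_5''$ | 1, 4 | $\mathsf P_5$ | $\mathsf P_5''$ | 2 | 432 |
| $\mathsf T$ | 1, 3 | $\mathsf T$ | $\mathsf T$ | $\nu$ | 72; 36 in char 2 |

Here $\nu=3$ in characteristic 2, $\nu=2$ in characteristic 3, and $\nu=6$ otherwise.

*Proof.* In every family $L_1$ is simple. For $\mathsf P_3$, this holds because $A_y$ is a non-scalar involution of a plane; so $1-A_y$ has rank one and $\lambda=-1$. In the families of type $Z_r$, the module $L_2$ is simple by Proposition 7(c). Propositions 6–8 now give the numbers $\ell$. Propositions 6(b) and 7(a,b) give the reflections at $V$. For $\mathsf T$, note that $\zeta$ acts trivially on $V\otimes W$.

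**Reflections at $W$.** For $\mathsf A$ and $\mathsf B$, apply Proposition 6(b) with $V$ and $W$ interchanged. This is allowed because type $D_2$ and the parameter $\delta$ are symmetric.

In the other families, use primes for the data of the reflected pair. Its type is known from Propositions 6 and 8, and $q'=q$. By (F1), $L'_m\simeq L_{b-m}$. So $L_1'$ and $L_2'$ are simple, and Propositions 6 and 7 apply to the reflected pair.

*From $\mathsf C$.* Simplicity gives $\delta'=1$ and $\eta'^2=-1$. The equality $\theta(L_1')=\theta(L_1)$ gives $p'=p$.

*From $\mathsf P_1,\mathsf P_2,\mathsf P_5'$.* Proposition 6(d) gives $p'=\eta^2p$, and $\theta(L_1')=\theta(L_1)$ gives $p'\lambda'=-p$. For $\mathsf P_2$ we get $\dim V'=2$ and $p'=-1$, which is $\mathsf P_3$. Otherwise $\dim V'=1$ and $\lambda'^2-\lambda'+1=0$. For $\mathsf P_1$ we get $p'\lambda'=1$, which is $\mathsf P_4$. For $\mathsf P_5'$ we get $p'=1$, which is $\mathsf P_5$.

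*From $\mathsf P_3,\mathsf P_4,\mathsf P_5$.* Simplicity gives $\delta'=1$, and $\theta(L_1')=\theta(L_1)$ gives $p'=-p\lambda$. Since $L_2'\simeq V$, Proposition 6(d) gives $p=\eta'^2p'$. It also shows that $(3)_{\eta'}=0$ exactly when $\dim V=1$. We obtain $\mathsf P_2,\mathsf P_1,\mathsf P_5'$, respectively.

*From $\mathsf P_5''$.* Since $q\ne-1$, Proposition 7(c) gives $\dim V'=1$ and $\lambda'=q^{-1}=\lambda$. Then $\theta(L_2')=\theta(L_2)$ gives $p'=p$.

*From $\mathsf T$.* The operators $\alpha=-y_0$ and $\beta=-y_1$ on $W$ satisfy
$$\alpha^3=\beta^3=(\alpha\beta^{-1})^2=1.$$
These are defining relations of $\mathbb A_4$. Since $\alpha$ fixes $W_{y_0}$, the module $W$ is the permutation module of $\mathbb A_4$ on $Y$. So it has a basis with
$$y'w_y=-w_{y'\triangleright y}.\tag{6.1}$$
Up to scalars, $G$ acts on $V'=L_3\subseteq W^{\otimes3}\otimes V$ through $\mathbb A_4$. This group has no irreducible representation of degree two over an algebraically closed field. Hence $\dim V'=1$ by Proposition 7(a). Proposition 7(c) gives $\mu'=-1$ and $\lambda'^2-\lambda'+1=0$. Finally, $\theta(L_1')=\theta(L_2)=-1$ gives $p'\lambda'=1$.

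**Dimensions.** In type $D_n$, the module $V$ is a diagonal plane with $t=p$ and $\xi=p^2\eta^{-2}$. The same description applies to $W$ when $n=2$, with $t=q$ and $\xi=1$. In type $Z_r$, the braiding of $V$ is $p$ times the flip. If $|Y|=3$, the basis $\epsilon^{-i}w_0$ shows that $W$ has constant cocycle $q$.

Together with (6.1) and (F4), this gives every dimension except that of $\mathfrak B(W)$ in $\mathsf C$. There,
$$W=\langle w_0,w_2\rangle\oplus\langle w_1,w_3\rangle$$
is a pair of type $D_2$ over $\langle Y\rangle$, with both twists equal to $-1$. Since $c(w_{i+1}\otimes w_i)=-w_{i+2}\otimes w_{i+1}$, its parameter $\delta=c^4$ is 1. So it belongs to $\mathsf A$. For $\mathsf A$ we have already shown that all $a_k$ equal 1. Hence (F3) gives the dimension $4^3=64$. ∎

**(1) ⇒ (2).** This is (F2).

**(2) ⇒ (3).** By Lemma 1 and Proposition 9, we may assume that the pair is reduced. By (F2), every non-zero $L_m$ is simple, for this pair and for its reflections. We go through the types in Proposition 5. As in [HV2, §3] and [HV3, §7], one reflection removes the extra candidates with central support.

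*Type $D_n$.* Proposition 6 gives $\delta=1$ and $p=-1$, and leaves the cases listed in 6(c). If $q=-1$, these are $\mathsf A,\mathsf P_1,\mathsf P_2,\mathsf C$. Otherwise $n=2$ and $q=1\ne-1$. Then $\operatorname{ht}(1)-1\le\ell(W,V)\le3$. So the characteristic is 3, which is $\mathsf B$.

*Type $Z_4$.* Proposition 8(b) gives $q=-1$. Applied to the reflection at $V$, it gives $pq\lambda=-1$. So $p\lambda=1$. If $\dim V=2$, Proposition 7(a,b) would give $p=\lambda=-1$ and $(3)_\lambda=0$, which is impossible. Hence $\dim V=1$, and Proposition 7(c) gives $\mathsf T$.

*Type $Z_3$ with $b=2$.* Proposition 8(c) forces $q=-1$. If $\dim V=2$, Proposition 7 gives $\mathsf P_3$. If $\dim V=1$, it gives $\lambda^2-\lambda+1=0$. Then either $p\lambda=1$, which is $\mathsf P_4$, or $p=-1$ and $\lambda\ne-1$. In the last case the reflection at $V$ has $q'=\lambda\ne-1$. By Proposition 8(c) the characteristic is 2, which is $\mathsf P_5$.

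**(3) ⇒ (1), and the dimensions.** By Table 2, all reflections exist, and $(a_k)$ repeats one of the following cycles.

| Families | Cycle | Triangulation |
|---|---|---|
| $\mathsf A$ | $(1,1,1)$ | a triangle |
| $\mathsf B,\mathsf C,\mathsf P_1,\dots,\mathsf P_4$ | $(1,2,1,2)$ | a square with a diagonal |
| $\mathsf T$ | $(1,3,1,3,1,3)$ | a hexagon with an inner triangle |
| $\mathsf P_5,\mathsf P_5',\mathsf P_5''$ | $(1,2,2,2,1,4)$ | a hexagon with all diagonals from one vertex |

So (F3) applies, and $\dim\mathfrak B(V\oplus W)=\prod_{k=1}^N\dim\mathfrak B(M_k)$. Reading the factors from Table 2, we obtain:

- $\mathsf A$: $4^3$.
- $\mathsf B$: $4^2\,9^2$.
- $\mathsf C$: $8^2\,64^2$, or $4^2\,64^2$ in characteristic 2.
- $\mathsf P_1,\mathsf P_4$: $12^3\nu$, or $12^2\cdot4\cdot2$ in characteristic 3.
- $\mathsf P_2,\mathsf P_3$: $4^2\,12^2$.
- $\mathsf P_5,\mathsf P_5',\mathsf P_5''$: $2\cdot12\cdot9\cdot12\cdot2\cdot432$.
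- $\mathsf T$: $\nu^3\,72^3$, or $3^3\,36^3$ in characteristic 2.

These are the values in Table 1. In every family the rank is $\dim V+|Y|$. ∎
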